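\documentclass[amsmath,twocolumn,secnumarabic,amssymb,aps]{revtex4}
\usepackage{times,amsthm}

\newcommand{\R}{\mathbb{R}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Slabs and the Second Hull of a Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantarella, Kuperberg, Kusner and Sullivan proved that if a closed curve
has a knotted inscribed polygon, then there is a point through which
every plane cuts the curve at least four times. We give a short proof.
Without such a point, the polygon's convex hull would be covered by
finitely many slabs, each crossed by at most two strands, and a knot can
be pushed off such slabs one after another.
\end{abstract}

\maketitle

Two strands climbing steadily through a slab of space may twist, but they
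cannot tie a knot there. Milnor~\cite{milnor} used this observation in
proving the F\'ary/Milnor theorem~\cite{fary,milnor} on the total
curvature of knots. We show that, together with compactness, it also
proves the stronger second hull theorem.

The second hull of a closed curve consists of the points through which
every plane cuts the curve at least four times. It was introduced by
Cantarella, Kuperberg, Kusner and Sullivan~\cite{CKKS}, who showed that it
is nonempty whenever the curve has a knotted inscribed polygon.

Their proof assigns to each plane cutting the knot twice an ``essential''
side, the one holding the knotting, and finds a point common to all these
sides. To make the assignment, they first pass to a geometrically prime
knot, using the finiteness of connected sum decompositions. They then
check, case by case, that clipping the knot to one essential side leaves
the others essential. This step uses the theorem that knots cannot cancel
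in a connected sum. The simplest proof we have found in the literature is
a streamlined version due to Petrunin and Stadler~\cite{PS}. It starts from
a counterexample with the fewest vertices, and it too relies on
noncancellation. A much longer route goes through Denne's theorem on
alternating quadrisecants~\cite{Denne}. (See also \cite{Sul} for a
connection with earlier work of Brickell and Hsiung.)

We borrow from \cite{CKKS} the idea of cutting the knot repeatedly along
planes which meet it twice. The new step is to cut along both faces of a
slab and discard the middle piece, which is unknotted by Milnor's
observation. Some outer piece is then knotted, and it does not matter
which. The cuts need not be consistent with one another, so essential
sides, primeness and noncancellation all drop out.

The whole proof is in Sections~\ref{sec:def} and~\ref{sec:main}. The last
two sections are optional: one removes our only use of connected sums, and
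the other recovers the interior points found in~\cite{PS}.

\section{Conventions and Background}\label{sec:def}

A \emph{closed curve} is a continuous map $K$ from the circle to $\R^3$.
Our polygons are closed, and one is \emph{inscribed} in $K$ if its
vertices are points of $K$ taken in cyclic order. A simple polygon is
\emph{unknotted} if it bounds an embedded polyhedral disk, and
\emph{knotted} otherwise.

\begin{definition}
The \emph{second hull} $h_2(K)$ is the set of points $p$ such that every
plane through $p$ cuts $K$ at least four times.
\end{definition}

Cuts are counted as in \cite{CKKS}. A plane $P$ containing $K$ cuts it
twice. If $K^{-1}(P)$ has infinitely many components, the count is
infinite. Otherwise a component counts once if $K$ changes sides there,
and twice if $K$ returns to the side it came from.

Say that $K$ is \emph{connected in} an open half-space $H$ if $K^{-1}(H)$
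is connected or empty. The counting rules enter only through the following
restatement.
\begin{itemize}
\item[$(*)$] A plane $P$ cuts $K$ fewer than four times if and only if $K$
is connected in both open half-spaces bounded by $P$.
\end{itemize}
Indeed, two arcs on the same side of $P$ have four ends, each contributing
one to the count. If there is at most one arc on each side, then $K$
crosses $P$ twice, touches it once, lies in it, or misses it.

We use two textbook facts about knots~\cite{CF,Lick}. First, moving the
vertices of a simple polygon slightly does not change its knot type.
Second, a connected sum of two unknots is an unknot. The second is needed
in this form. Suppose a plane misses the vertices of a simple polygon $L$
and meets $L$ in exactly two points. The chord between these points closes
up the two arcs into simple polygons $L^+$ and $L^-$, inscribed in $L$. If
both are unknotted, so is $L$.

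\section{Pushing a Knot off a Slab}\label{sec:main}

We begin with two familiar lemmas. The first is a simple case of the
principle, used in \cite{CKKS}, that inscribed polygons cut planes no more
often than the original curve.

\begin{lemma}\label{lem:inscribe}
A polygon is connected in an open half-space $H$ if and only if its
vertices in $H$ are consecutive. If a closed curve $K$ is connected in
$H$, then so is every polygon inscribed in $K$.
\end{lemma}
\begin{proof}
An edge lies in $H$ if both its ends do, misses $H$ if neither does, and
otherwise meets $H$ in a subsegment at one end. This gives the first
statement. For the second, the vertices in $H$ are those coming from a
single arc of $K$, so they are consecutive.
\end{proof}

From now on $f$ denotes a nonconstant affine function on $\R^3$, which we
think of as height. The next lemma is Milnor's observation~\cite{milnor}.

\begin{lemma}\label{lem:milnor}
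If a simple polygon $L$ is connected in $\{f>c\}$ for every $c\in\R$, then
$L$ is unknotted.
\end{lemma}
\begin{proof}
Choose distinct vertices $u$ and $w$ of greatest and least height. The
height never increases along either arc from $u$ to $w$: if $x$ came
before $y$ with $f(x)<f(y)$, then $u$ and $y$ would be separated by $x$
and $w$, disconnecting the part of $L$ above $x$. After moving the
vertices slightly, we may assume the height strictly decreases along both
arcs.

Join the two arcs by a horizontal chord at the height of each vertex other
than $u$ and $w$. This divides $L$ into two triangles and a stack of simple
quadrilaterals, each in its own layer. Each quadrilateral is either a
trapezoid or is nonplanar, and in both cases it is spanned by two
triangles. Together the triangles form an embedded disk bounded by $L$.
\end{proof}

We will apply this to the part of a knot between two levels.

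\begin{definition}
We call $f$ a \emph{slab function} for a polygon $L$ if $L$ is connected
in $\{f>c\}$ for every $c\in[-2,2]$. Its \emph{slab} is the open set
$\{|f|<1\}$.
\end{definition}

By Lemma~\ref{lem:inscribe}, a slab function for $L$ is also one for every
polygon inscribed in $L$. Here is the main step.

\begin{lemma}\label{lem:push}
If $f$ is a slab function for a knotted polygon $L$, then some knotted
polygon inscribed in $L$ lies in $\{f>1\}$ or in $\{f<-1\}$.
\end{lemma}
\begin{proof}
Choose $a\in(-2,-1)$ and $b\in(1,2)$ which are not heights of vertices.
Since $L$ is connected in $\{f>b\}$, the plane $f=b$ meets it in two points
or not at all. Cut $L$ there, and then cut the lower piece in the same way
at height $a$. This exhibits $L$ as a connected sum of at most three
inscribed polygons, lying in
$$\{f\ge b\},\qquad \{a\le f\le b\},\qquad \{f\le a\}.$$
The middle polygon, if there is one, is connected in $\{f>c\}$ for
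every~$c$. For $c\in[-2,2]$ this follows from Lemma~\ref{lem:inscribe},
and for other $c$ it lies wholly inside or wholly outside that half-space.
By Lemma~\ref{lem:milnor} it is unknotted. So there is an outer polygon
which is knotted.
\end{proof}

\begin{maintheorem}[\cite{CKKS}]
Every closed curve $K$ with a knotted inscribed polygon has nonempty
second hull.
\end{maintheorem}
\begin{proof}
Let $L$ be the polygon, and suppose $h_2(K)$ is empty. We first put an
arbitrary point $p$ in a slab. By $(*)$ and Lemma~\ref{lem:inscribe},
there is a plane $\{f=0\}$ through $p$ such that the vertices of $L$ with
$f>0$ are consecutive, as are those with $f<0$. Scale $f$ so that $|f|>2$
at every vertex off this plane. For $c\in[0,2]$, the vertices with $f>c$
are those with $f>0$. For $c\in[-2,0)$, they are all the vertices except
those with $f<0$. In both cases they are consecutive, so $f$ is a slab
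function for $L$, and its slab contains~$p$.

The convex hull of $L$ is compact, so it is covered by the slabs of
finitely many slab functions $f_1,\dots,f_N$. Set $L_0=L$. For
$i=1,\dots,N$, the function $f_i$ is still a slab function for $L_{i-1}$,
so Lemma~\ref{lem:push} gives a knotted polygon $L_i$, inscribed in
$L_{i-1}$, whose convex hull misses the slab of $f_i$. These convex hulls
are nested. Thus $L_N$ lies in the convex hull of $L$ but meets none of
the slabs covering it, a contradiction.
\end{proof}

No general position was assumed. The plane through $p$ may contain whole
arcs of $L$, since we cut only along parallel planes which miss the
vertices.

\section{Spanning Disks}

Petrunin and Stadler~\cite{PS} remark that, of the six proofs of the
F\'ary/Milnor theorem they survey, the one by second hulls is alone in
needing knot theory beyond the basic definitions. With a few more lines we
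can avoid connected sums altogether.

Call a simple polygon \emph{spanned} if it bounds an embedded polyhedral
disk inside its own convex hull. (This asks more than being unknotted;
compare~\cite{AT}.) A planar simple polygon is unknotted by
Lemma~\ref{lem:milnor}, so the following implies the Main Theorem.

\begin{proposition}
Let $L$ be a nonplanar simple polygon inscribed in a curve with empty
second hull. Then $L$ can be made spanned by an arbitrarily small motion
of its vertices.
\end{proposition}
\begin{proof}
If a plane cuts a polygon $M$ into $M^+$ and $M^-$ as in
Section~\ref{sec:def}, their convex hulls meet exactly in the chord. So if
both are spanned, their disks join along the chord, and $M$ is spanned.
Also, the disk in Lemma~\ref{lem:milnor} lies in the convex hull provided
no edge is horizontal, since then no vertex has to be moved.

Choose $f_1,\dots,f_N$ as in the proof of the Main Theorem, and call a
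polygon \emph{sloped} if no $f_i$ is constant on any edge. Suppose $f_i$ is
constant on some edge of $L$. As $L$ is nonplanar, some vertex joins such
an edge to one on which $f_i$ is not constant. Slide this vertex a little
along the second edge. The new polygon is inscribed in the old one, and
has fewer pairs $(e,j)$ with $f_j$ constant on the edge $e$. So after
finitely many slides we may assume $L$ is sloped.

Lemma~\ref{lem:push} now holds for each $f=f_i$ with ``knotted'' replaced
by ``sloped but not spanned''. We need only ensure that no $f_j$ is
constant on a new chord. To do so, tilt the cutting plane slightly, moving
one end of the chord along its edge and fixing the other. This changes
every $f_j$ at the moving end. The three pieces still lie in $\{f>1\}$,
$\{|f|<2\}$ and $\{f<-1\}$, which is all that the argument uses. If $L$
were not spanned, we would therefore reach the same contradiction as in
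the Main Theorem.
\end{proof}

\section{Interior Points}

Petrunin and Stadler~\cite{PS} show that the second hull of a polygonal
knot has interior. We can deduce this from the Main Theorem by sliding
vertices along edges, a device also used in~\cite{AB}.

\begin{corollary}
If $K$ has a knotted inscribed polygon, then $h_2(K)$ has nonempty
interior.
\end{corollary}
\begin{proof}
Let $L$ be a knotted $n$-gon inscribed in $K$. Slide every vertex slightly
forward into the interior of the next edge, giving a knotted $n$-gon
inscribed in $L$. Do this $n$ times in all, call the result $L^*$, and
choose $p\in h_2(L^*)$. Let $P=\{f=0\}$ be any plane through $p$. Call a
component of the part of a polygon where $f\le0$ a \emph{gap}. By $(*)$,
for one choice of the sign of $f$, the polygon $L^*$ has at least two gaps.

Suppose $M'$ comes from $M$ by one slide. Each gap $G'$ of $M'$ contains a
vertex, which lies in a gap $G$ of $M$; call $G$ a parent of $G'$. The
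vertices of $M'$ in $G$ are consecutive, so distinct gaps have distinct
parents. If $G$ lies in $P$ and has $m$ vertices, then the two adjoining
edges rise out of $P$, so $G'$ lies in $P$ and has $m-1$ vertices. Hence a
gap of $L$ lying in $P$ has no descendant after $n$ slides.

It follows that $L$ has two gaps which reach strictly below $P$. So four
vertices of $L$, in cyclic order, lie alternately strictly above and below
$P$. The same four work for all planes near $P$. Since the planes through
$p$ form a compact set, every plane passing close enough to $p$ has four
such vertices, and by $(*)$ it cuts $K$ at least four times.
\end{proof}

\end{document}
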